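\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\EE{{\mathbb E}}
\def\cE{{\mathcal E}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{M.~Hall's lower bound on the number of maximum matchings,
without bipartiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Hall proved that a bipartite graph with minimum degree $k$ and a perfect
matching has at least $k!$ perfect matchings. We extend this bound to general
graphs. With finitely many exceptions, every $k$-connected graph with more
than $2k$ vertices has at least $k!$ maximum matchings. The value $k!$ is
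attained for every even order above $2k$. The threshold is also sharp, by the
recent counterexamples of order $2k$ to a conjecture published by Zaks in 1971.
The previously known threshold, from work of Lov\'asz, was superexponential in
$k$. Our proof gives a version needing no connectivity: for large $k$, a graph
with a perfect matching, at least $2k+4$ vertices, and all degrees between $k$
and $\e^{ck}$ has at least $k!$ perfect matchings, where $c>0$ is an absolute
constant. In this version we also determine when equality holds.
\end{abstract}

\section{Introduction}

Let $\Phi(G)$ be the number of maximum matchings in a graph $G$. Our graphs are
simple, $n$ is the number of vertices of $G$, and $\delta(G)$ and $\Delta(G)$
are its minimum and maximum degrees. An {\it $X,Y$-bigraph} is a bipartite
graph whose parts are $X$ and $Y$. M.~Hall~\cite{MHa} showed that if a nonempty
$X,Y$-bigraph has a perfect matching and all degrees in $X$ are at least $k$,
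then it has at least $k!$ perfect matchings. Kostochka, West, and
Xiang~\cite{KWX} obtained sharp refinements that account for multiedges, degree
conditions on $Y$, and excess vertices in $Y$. All these results concern
bipartite graphs.

The search for a nonbipartite version began in the 1960s. Some hypothesis
beyond minimum degree is needed, since a graph with large minimum degree can
have a unique perfect matching. The classical choice is connectivity. Let $G$
be $k$-connected with a perfect matching. Beineke and Plummer~\cite{BP} proved
$\Phi(G)\ge k$, and Zaks~\cite{Zak} proved $\Phi(G)\ge k(k-2)(k-4)\cdots$. The
latter is attained by $K_{k+1}$ for odd $k$; for even $k$ see Mader~\cite{Mad}
and Bollob\'as~\cite{Bol}. This bound is only about $\sqrt{k!}$, so the
question is how large $n$ must be before Hall's bound $k!$ takes over.

A graph with at least four vertices is {\it bicritical} if deleting any two
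vertices leaves a graph with a perfect matching.

\begin{theorem}[Lov\'asz~\cite{Lov}; see also~\cite{ELP,LP}]\label{lovasz}
A $k$-connected graph that has a perfect matching and is not bicritical has at
least $k!$ perfect matchings. A bicritical $n$-vertex graph has at least $n/4$
perfect matchings.
\end{theorem}

Thus $k!$ is a lower bound once $n$ is superexponentially large in terms of
$k$. Conjecture~5 in~\cite{Zak}, which may be due to Gr\"unbaum, asserted the
bound in a range that includes $n=2k$. Goedgebeur, Jooken, Van den Eede, and
Zamfirescu~\cite{GJVZ} recently refuted it for infinitely many $k$, using
graphs with exactly $2k$ vertices. We show that one more vertex suffices.

\begin{theorem}\label{conn}
There is an absolute constant $n_0$ such that, for every $k\ge1$, every
$k$-connected graph $G$ with $n>2k$ and $n\ge n_0$ satisfies $\Phi(G)\ge k!$.
The bound is sharp whenever $n$ is even.
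\end{theorem}

Theorem~\ref{conn} follows from a result in which, as in Hall's theorem, the
main hypothesis is on degrees. Call an edge {\it allowed} if some perfect
matching uses it.

\begin{theorem}\label{deg}
There is an absolute constant $c>0$ such that the following holds for
$k\ge1/c$. Let $G$ have a perfect matching, with $n>2k$ and
$k\le\delta(G)\le\Delta(G)\le\e^{ck}$. If $n=2k+2$, assume also that $G$ has
edge-connectivity at least $\sqrt k/c$. Then $\Phi(G)\ge k!$, with equality if
and only if the allowed edges form a copy of $K_{k,k}$ together with isolated
edges.
\end{theorem}

The exponential bound on $\Delta(G)$ and the condition at $n=2k+2$ are both best
possible up to the value of $c$. Our proof is asymptotic and does not give
explicit values of $c$ and $n_0$. Some small exceptions to Theorem~\ref{conn}
do exist.

Section~\ref{sec:conn} gives the sharpness constructions and derives
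Theorem~\ref{conn} from Theorem~\ref{deg}. Section~\ref{sec:core} obtains the
exact bound $k!$ from a suitable nearly complete bipartite subgraph, called a
core. Section~\ref{sec:excess} shows that a graph with few perfect matchings
has such a core when $n-2k$ is at least a constant fraction of $k$.
Section~\ref{sec:dense} treats $n=(2+o(1))k$. There we can afford to lose only
a factor $o(\sqrt k)$, whereas the count of Cuckler and Kahn~\cite{CK1,CK2} for
graphs with $\delta(G)\ge n/2$ has error $\e^{o(n)}$.

Several of our devices come from earlier work. Induction by deleting the ends
of an edge is due to Zaks~\cite{Zak}, and applying Hall's bound after
contracting odd components is due to Lov\'asz~\cite{Lov}. Combining a random
bipartition with the van der Waerden bound is a known method (see~\cite{ARR}),
as is matrix scaling~\cite{LSW}. The case division in Section~\ref{sec:dense}
is the usual one near Dirac's threshold (see~\cite{KLS}).

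We use three results as black boxes. A {\it fractional perfect matching} is a
nonnegative edge weighting with sum $1$ at each vertex. Logarithms are natural.

\begin{theorem}\label{tools}
\
\begin{enumerate}
\item[(a)] {\rm(Egorychev~\cite{Ego}, Falikman~\cite{Fal})} A doubly stochastic
$m\times m$ matrix has permanent at least $m!/m^m$.
\item[(b)] {\rm(Gurvits~\cite{Gur}, from Schrijver~\cite{Sch})} If $x$ is a
fractional perfect matching of a bipartite graph $H$, then
$\log\Phi(H)\ge\sum_e[-x_e\log x_e+(1-x_e)\log(1-x_e)]$.
\item[(c)] {\rm(Cuckler and Kahn~\cite{CK1,CK2})} A graph with $2m$ vertices
and minimum degree at least $m$ has a fractional perfect matching $x$ with
$-\sum_ex_e\log x_e\ge m\log m$.
\end{enumerate}
\end{theorem}

We also use two standard facts from~\cite{LP}. A graph is {\it factor-critical}
if deleting any one vertex leaves a graph with a perfect matching. If the
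maximum matchings of $G$ miss $p$ vertices, then $G$ has a {\it Tutte set}: a
set $A$ such that $G-A$ has $|A|+p$ components, all factor-critical. Every
maximum matching matches $A$ into distinct components. The Mendelsohn--Dulmage
Theorem states that if, in an $X,Y$-bigraph, one matching covers
$X'\subseteq X$ and another covers $Y'\subseteq Y$, then some matching covers
$X'\cup Y'$.

\section{Connectivity Restrictions}\label{sec:conn}

We first show that the hypotheses and the bound cannot be improved.

\begin{construction}[Zaks~\cite{Zak}]
{\it A $k$-connected graph with $\Phi=k!$, for each even $n\ge2k$.}
Take $K_{k,k}$ with parts $S$ and $U$. Add $n/2-k$ disjoint edges on new
vertices, and join each new vertex to all of $S$. The graph contains
$K_{k,n-k}$, so it is $k$-connected. Every perfect matching pairs $U$ with $S$
and uses all the added disjoint edges.
\end{construction}

\begin{construction}
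{\it Graphs with $0<\Phi<k!$.}
The Cartesian product of $K_k$ and $K_2$ is $k$-connected and has $2k$
vertices. Its number of perfect matchings (see~\cite[Section~4]{GJVZ}) is
$$\sum_j\binom k{2j}\big((2j-1)!!\big)^2
=k!\sum_j\frac{\binom{2j}j4^{-j}}{(k-2j)!}=O(k!/\sqrt k).$$
Hence $n>2k$ is needed. Replacing two vertices of $K_4$ by triangles gives a
$3$-connected cubic graph with eight vertices and five perfect matchings, so
$n_0$ is needed.

For even $k$, take two copies of $K_{k+1}$ and join one vertex of the first to
$\lambda$ vertices of the second, where $1\le\lambda\le\sqrt k$ (a similar
example is in~\cite{GJVZ}). Here $n=2k+2$, the edge-connectivity is $\lambda$,
and $\Phi=\lambda((k-1)!!)^2<\lambda k!/\sqrt k\le k!$.

Finally, we recall a well-known example. Let $H_1=K_2$. Form $H_k$ from an edge
$uv$ and two copies of $H_{k-1}$ by joining $u$ to all of one copy and $v$ to
all of the other. This graph has minimum degree $k$, fewer than $2^{k+1}$
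vertices, and a unique perfect matching.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{conn}, assuming Theorem~\ref{deg}]
Choose $k_0\ge\max\{3,1/c\}$ so that $k^2\le\e^{ck}$ and $k\ge\sqrt k/c$ for all
$k\ge k_0$. Let $n_1=4\cdot k_0!$ and $n_0=2n_1$. The hypotheses imply
$n-k\ge n_1$.

\smallskip
{\bf Case 1:} {\it $G$ has a perfect matching.}
We use induction on $k$, assuming only $n>2k$ and $n-k\ge n_1$. By
Theorem~\ref{lovasz}, we may assume that $G$ is bicritical and $k\ge k_0$. If
$\Delta(G)\le k^2$, then Theorem~\ref{deg} applies. Otherwise, let $v$ have more
than $k^2$ neighbors. For each neighbor $w$, the graph $G-v-w$ is
$(k-2)$-connected, has a perfect matching, and satisfies the induction
hypothesis. Thus $\Phi(G)\ge k^2(k-2)!>k!$.

\smallskip
{\bf Case 2:} {\it Maximum matchings miss one vertex.}
Adding a vertex adjacent to all others preserves $\Phi$ and
$k$-connectedness, and Case 1 applies.

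\smallskip
{\bf Case 3:} {\it Maximum matchings miss at least two vertices.}
Let $A$ be a Tutte set. Since $G-A$ is disconnected, each of its components has
at least $k$ neighbors in $A$. Fix a maximum matching, and contract the $|A|$
components that it matches to $A$. By Hall's bound, they can be matched to $A$
in at least $k!$ ways. Each way extends to a maximum matching of $G$, since all
components are factor-critical.
\end{proof}

\section{Cores}\label{sec:core}

From now on $G$ and $k$ denote terms of a sequence with $k\to\infty$, and
asymptotic notation refers to this sequence. Implied constants may depend on
the sequence but are uniform over choices made inside $G$. We pass to
subsequences freely. Thus a nonnegative quantity may be assumed to be either
$o(f)$ or $\Omega(f)$, and either $O(f)$ or $\omega(f)$.

Call $G$ {\it tame} (with parameter $k$) if it has a perfect matching,
$\delta(G)\ge k$, $n\ge2k$, and $\log\Delta(G)=o(k)$. A subgraph is
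{\it conformal} if deleting its vertices leaves a graph with a perfect
matching. A conformal copy of $K_{k,k}$ yields $k!$ perfect matchings, and if
there are no others, then the allowed edges are as described in
Theorem~\ref{deg}. Conversely, that description implies $\Phi=k!$. Hence if
Theorem~\ref{deg} fails for every $c$, then there is a {\it counterexample}: a
tame sequence with $n\ge2k+2$, with $\Phi(G)\le k!$, with no conformal
$K_{k,k}$, and with edge-connectivity $\omega(\sqrt k)$ if $n=2k+2$. We will
show that none exists.

\begin{lemma}\label{near}
For each $\eta>0$ there exist $\eta',C>0$ such that the following holds for
large $m$. Let $K$ be $K_{2m}$ or $K_{m,m}$, and let $H$ be obtained from $K$ by
deleting $\mu\le\eta'm^2$ edges. If $\delta(H)\ge\eta m$, then
$H$ has at least $\e^{-C\mu/m}\Phi(K)$ perfect matchings.
\end{lemma}
\begin{proof}
Let $uv$ be a deleted edge, and let $N$ be a perfect matching of $H-u-v$. Write
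$a'$ for the mate of $a$ in $N$. At least $\eta^2m^2$ ordered pairs $(a,b)$
satisfy $ua',vb'\in E(H)$. Apart from at most $4m+2\mu$ of them, each gives an
augmenting path $u,a',a,b,b',v$ and hence a perfect matching of $H$. For small
$\eta'$ at least $\eta^2m^2/2$ pairs remain. A perfect matching of $H$ arises
from at most $2m$ triples $(N,a,b)$, since it contains $ab$ and, with $(a,b)$,
determines $N$. Restoring $uv$ therefore multiplies the number of perfect
matchings by at most $1+4/(\eta^2m)$. Restore the edges one at a time.
\end{proof}

\begin{defn}
A {\it core} in $G$ is a pair $(S,U)$ of disjoint vertex sets of a common size
$m=(1+o(1))k$ such that $G-S-U$ has a perfect matching, and the bipartite graph
formed by the edges from $S$ to $U$ has minimum degree $\Omega(k)$ and
$m^2-o(k^2)$ edges.

The core is {\it $j$-flexible} if every matching $F$ in $G-S$ with at most $j$
edges, each meeting $U$, is contained in a matching $N$ of $G-S$ with the
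following properties. It covers at most $2|F|$ vertices of $U$; the set $U_N$
of vertices of $G-S$ that it misses has size $m$; and each vertex of $U_N-U$ has
at least $k/4$ neighbors in $S$.
\end{defn}

Let $\mu$ be the number of nonadjacent pairs in $S\times U$. If $|F|/k$ is less
than a suitable positive constant, then Lemma~\ref{near} applies to the
bipartite graph between $S$ and $U_N$. Hence $N$ extends to at least
\begin{equation}\label{extend}
m!\,\e^{-O(\mu/k+|F|)}
\end{equation}
perfect matchings of $G$ that pair $S$ with $U_N$.

Fix $\eps=10^{-3}$ for the rest of the paper. Write $x^+=\max\{x,0\}$. For
$u\in U$, let
$$D(u)=\min\{(k-|N_G(u)\cap S|)^+,\lfloor\eps k\rfloor\}.$$
The {\it deficit} of the core is $D=\sum_{u\in U}D(u)$. Note that $D=o(k^2)$. A
positive deficit reduces the number of matchings between $S$ and $U$, but it
also forces edges in $G-S$. The next lemma shows that those edges more than
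compensate.

\begin{lemma}\label{count}
Suppose $\delta(G)\ge k$, and let $(S,U)$ be a core with deficit $D$ such that no
vertex outside $S$ has more than $2\eps k$ neighbors in $U$. If the core is
$\lceil10D/k\rceil$-flexible, then $\Phi(G)>k!$ or $G$ has a conformal
$K_{k,k}$.
\end{lemma}
\begin{proof}
Let $j=\lceil10D/k\rceil$ and $x=(m-k)^+$. We have $j=o(k)$ and
$\mu\le mx+O(D)$. If $m<k$, then $D\ge m(k-m)$, so $j\ge9(k-m)$. In all cases,
\begin{equation}\label{fact}
m!\ge k!\,k^{m-k}\ge k!\,k^{x-j/9}.
\end{equation}

At each $u\in U$ select $D(u)$ edges of $G-S$. The selected edges form a graph
with at least $D/2$ edges and maximum degree at most $3\eps k$. Suppose $j\ge1$.
Any $j-1$ selected edges meet at most $6\eps k(j-1)<D/4$ selected edges, so
there are at least $(D/4)^j/j!$ matchings $F$ of $j$ selected edges. Extend each
to a matching $N$ by flexibility. Since $N$ has at most $2j$ edges meeting $U$,
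it arises from at most $4^j$ choices of $F$. By~\eqref{extend}, at least
\begin{equation}\label{gain}
(D/16j)^j\,m!\,\e^{-O(j+x)}
\end{equation}
perfect matchings of $G$ use a selected edge.

\smallskip
{\bf Case 1:} {\it $j\ge2$.}
Here $D\ge jk/20$. By~\eqref{fact} and~\eqref{gain},
$\Phi(G)\ge k!\,(\Omega(k^{8/9}))^{j+x}>k!$.

\smallskip
{\bf Case 2:} {\it $j\le1$.}
Here $m\ge k$. If $m>k$, then the matchings between $S$ and $U$ already give
$\Phi(G)\ge k!\,k^x\e^{-O(x)}>k!$. If $m=k$ and $D=0$, then the core is a
conformal $K_{k,k}$. If $m=k$ and $D>0$, then at least
$k!-\mu(k-1)!=k!(1-O(D/k))$ perfect matchings of $G$ pair $S$ with $U$.
By~\eqref{gain}, there are $\Omega(D)\,k!$ others.
\end{proof}

\section{Excess Vertices}\label{sec:excess}

This section rules out counterexamples with $n-2k=\Omega(k)$. We first find a
core, using estimates that may lose a factor $k^{o(k)}$, and then show that it
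is flexible. We begin with a way to pass to a bipartite subgraph and a stability
version of Hall's bound.

\begin{lemma}\label{split}
Let $H$ have a perfect matching $M$, and suppose $d\to\infty$ and
$\log\Delta(H)=o(d)$. There is a partition $(X,Y)$ of $V(H)$, separating the
ends of every edge of $M$, such that every vertex of degree at least $d$ has at
least $(1/2-o(1))d$ neighbors in the opposite part. In particular, if $H$ is
nonempty and $\delta(H)\ge d$, then $\Phi(H)\ge d^{d/2-o(d)}$.
\end{lemma}
\begin{proof}
Independently for each edge of $M$, put a random end in $X$ and the other in
$Y$. Fix $d$ neighbors of each vertex $v$ of degree at least $d$. By Hoeffding's
inequality, the probability that fewer than $(1/2-\eta)d$ of them lie opposite
$v$ is at most $\e^{-2\eta^2d}$. This event shares a random choice with at most
$2(d+1)(\Delta(H)+1)=\e^{o(d)}$ others. The Local Lemma therefore applies with
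some $\eta=o(1)$. The last statement follows from Hall's bound.
\end{proof}

\begin{lemma}\label{stab}
Let $H$ be a nonempty bipartite graph with parts $\{x_i\}$ and $\{y_i\}$ in which
each $x_i$ is adjacent to $y_i$ and to at least $d$ other vertices, where
$d\to\infty$. If $\Phi(H)\le d^{d+o(d)}$, then there is a set $I$ of $d-o(d)$
indices such that $H$ has $d^2-o(d^2)$ edges $x_iy_j$ with distinct $i,j\in I$.
\end{lemma}
\begin{proof}
Form a digraph $\Gamma$ on the indices by choosing, for each $i$, exactly $d$
arcs $ij$ with $j\ne i$ and $x_iy_j\in E(H)$. Let $h=\lceil d/\log d\rceil$. We
build a circulation $f$ on $\Gamma$, writing $a_i$ for the flow through $i$.
Start with $f=0$ and $I=\varnothing$. While $|I|<d-h$, all outdegrees in
$\Gamma-I$ exceed $h$. A stationary distribution of the simple random walk on
$\Gamma-I$ defines a circulation. Add to $f$ the largest multiple of it that
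keeps every $a_i\le1$, and add to $I$ one new index with $a_i=1$.

At the end, $|I|=d-h$, and $f_{ij}\le a_i/h$ for every arc. Give weight $f_{ij}$
to $x_iy_j$ and weight $1-a_i$ to $x_iy_i$. This is a fractional perfect
matching. Since $(1-z)\log(1-z)\ge-z$, the edges at $x_i$ contribute at least
$$a_i\log a_i+a_i\log(h/a_i)-a_i=a_i(\log h-1)$$
to the sum in Theorem~\ref{tools}(b). Hence $\sum_ia_i\le d+o(d)$, and the total
flow through indices outside $I$ is $o(d)$. An arc from $i\in I$ to an index
outside $I$ received at least a $1/d$ share of the flow out of $i$ at every
stage, so it carries flow at least $1/d$. There are thus only $o(d^2)$ such
arcs.
\end{proof}

Call $G$ {\it robust} if, for some fixed $\eta>0$, deleting any even number of
vertices up to $\eta k$ leaves a graph with a perfect matching. The distinction
between robust and other graphs plays the role that surplus plays
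in~\cite{KWX}. By our convention on subsequences, a graph that is not robust
has a set $T$ of even size $o(k)$ such that $G-T$ has no perfect matching.

\begin{lemma}\label{barrier}
If $G$ is tame and not robust, and $\Phi(G)\le k!$, then one of the following
holds.
\begin{enumerate}
\item[(i)] Deleting the vertices of $o(k)$ edges of some perfect matching leaves
a disconnected graph.
\item[(ii)] $G$ has a core.
\end{enumerate}
In both cases $\Phi(G)\ge k^{k-o(k)}$.
\end{lemma}
\begin{proof}
Let $A$ be the union of $T$ and a Tutte set of $G-T$. The components of $G-A$ are
factor-critical, and there are at least $\max\{2,|A|-o(k)\}$ of them. Fix a
perfect matching $M$ of $G$. If $|A|=o(k)$, then every component has at least
$k-o(k)$ vertices, and the edges of $M$ meeting $A$ give (i).

Suppose $|A|=\Omega(k)$. Each component is joined to $A$ by an odd number of
edges of $M$. Hence $|A|-o(k)$ components are joined to $A$ by exactly one; call
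them {\it regular}. Fix $\eta>0$. If a regular component has minimum degree at
least $\eta k$, then by Lemma~\ref{split} the part of $M$ inside it can be
replaced in $k^{\Omega(k)}$ ways. Since $\Phi(G)\le k!$, there are $O(1)$ such
components. Letting $\eta$ tend to $0$ slowly, we obtain $|A|-o(k)$ regular
components $K_i$, each containing a vertex $x_i$ with $o(k)$ neighbors in
$K_i$. Let $y_i$ be the vertex of $A$ that $M$ matches into $K_i$. Each $x_i$ has
at least $k-o(k)$ neighbors among the vertices $y_j$.

Let $H$ consist of the edges $x_iy_j$ of $G$ and all pairs $x_iy_i$. A perfect
matching of $H$ gives one of $G$: replace each pair $x_iy_i$ used by the edge of
$M$ at $y_i$, match the rest of each $K_i$ internally, and use $M$ elsewhere.
Thus $\Phi(H)\le\Phi(G)$, and Lemma~\ref{stab} applies with $d=k-o(k)$. After
discarding $o(k)$ indices from $I$, the bipartite subgraph of $G$ between
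$S=\{y_i\colon i\in I\}$ and $U=\{x_i\colon i\in I\}$ has minimum degree
$k-o(k)$. Each $K_i-x_i$ has a perfect matching, so $(S,U)$ is a core.

The final bound follows in (i) by applying Lemma~\ref{split} to two components,
and in (ii) from Lemma~\ref{near}.
\end{proof}

In a robust graph we can prescribe many edges of a perfect matching. We want to
do so without lowering the minimum degree too quickly. For each vertex $u$, fix
a set $N'(u)$ of exactly $k$ neighbors. For an integer $a$ with $1\le a<k$, a
random ordered pair $(v,w)$ of adjacent vertices is {\it $a$-spread} if $v$
takes no value with probability above $1/a$, and the same holds for $w$ given
any value of $v$. Let
$$L(a)=\min\ \max_u\ \EE\,|\{v,w\}\cap N'(u)|,$$
with the minimum over all $a$-spread distributions.

\begin{lemma}\label{sample}
Let $G$ be tame and robust. Fix $\zeta,\beta\in(0,1)$ and $\theta>0$, and suppose
$L(\lceil\zeta k\rceil)\le\theta$. Let $j=\lfloor\alpha k\rfloor$, where
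$\alpha>0$ is fixed and sufficiently small. Then $G$ has an induced subgraph
$G'$ with $n-2j$ vertices and a perfect matching such that
$$\delta(G')\ge k-(\theta+\beta)j\qquad\text{and}\qquad
\Phi(G)\ge k^{j-o(k)}\Phi(G').$$
\end{lemma}
\begin{proof}
Let $a=\lceil\zeta k\rceil$, and draw $j$ independent pairs $(v_i,w_i)$ from an
optimal distribution. They are pairwise disjoint with probability at least
$(1-4j/a)^j$, which exceeds $\e^{-\beta^2j/8}$ for small $\alpha$.

Call $u$ {\it overloaded} if $\sum_i|\{v_i,w_i\}\cap N'(u)|>(\theta+\beta)j$. An
overloaded vertex is adjacent to a member of some pair. Given that pair, there
are at most $2\Delta(G)$ such vertices, and by Hoeffding's inequality each is
overloaded with probability at most $\e^{-\beta^2j/4}$. Since
$2j\Delta(G)=\e^{o(k)}$, with probability at least $\e^{-j}$ the pairs are
disjoint and no vertex is overloaded.

Fix $v_1,\ldots,v_j$ so that the conditional probability of this event is at
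least $\e^{-j}$. It then holds for at least $(a/\e)^j$ choices of
$w_1,\ldots,w_j$. By robustness, each choice extends to a perfect matching, and
different choices have no common extension. Take a choice with the fewest
extensions, and delete its $2j$ vertices to obtain $G'$.
\end{proof}

\begin{lemma}\label{dual}
If $G$ is tame, then $L(a)\le k/(k-a)$. If also $n-2k=\Omega(k)$ and
$L(a)\ge1-o(1)$ for some $a=o(k)$, then $G$ has a core.
\end{lemma}
\begin{proof}
The $a$-spread distributions form a polytope. By the Minimax Theorem there is a
random vertex $u$ such that the weights $p_v=\Pr[v\in N'(u)]$ satisfy
$\EE(p_v+p_w)\ge L(a)$ for every $a$-spread pair $(v,w)$. The weights are
nonnegative and sum to $k$.

Call $v$ {\it good} if fewer than $a$ of its neighbors $w$ satisfy
$p_v+p_w<L(a)$. Fewer than $a$ vertices fail to be good, since otherwise some
$a$-spread pair would always have $p_v+p_w<L(a)$. Let $v_0$ be a good vertex of
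least weight, say $\lambda$. Choose a set $S'$ of $k-a$ vertices in $N'(v_0)$,
each of weight at least $L(a)-\lambda$. At least $n-k$ good vertices lie outside
$S'$, so
$$k\ge(k-a)(L(a)-\lambda)+(n-k)\lambda\ge(k-a)L(a)+(n-2k)\lambda.$$
This proves the first claim.

Under the additional hypotheses, $\lambda=o(1)$, so $S'$ has total weight
$k-o(k)$. Hence all but $o(k)$ vertices outside $S'$ are good and have weight
below $1/3$. Each of these has at least $k-a$ neighbors of weight above $1/3$,
and therefore $k-o(k)$ neighbors in $S=N'(v_0)$.

Let $M$ be a perfect matching. Take its edges meeting $S$, together with enough
further edges to cover exactly $2k$ vertices, and let $U$ be the set of covered
vertices outside $S$. All but $o(k)$ vertices of $S\cup U$ have $k-o(k)$
neighbors on the opposite side. Discard the edges of $M$ at the exceptional
vertices, along with their ends. Then discard $o(k)$ edges of $M$ inside the
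larger side to equalize the sides. What remains is a core.
\end{proof}

These lemmas give the right exponent for all tame graphs. Applying them a second
time then yields a core.

\begin{lemma}\label{crude}
If $G$ is tame, then $\Phi(G)\ge k^{k-o(k)}$.
\end{lemma}
\begin{proof}
Let $\psi$ be the infimum of $\liminf\log\Phi(G)/(k\log k)$ over all tame
sequences, and suppose $\psi<1$. By diagonalization, the ratio tends to $\psi$
along some tame sequence. By Lemma~\ref{barrier}, that sequence is robust.
Choose $\theta>1$ and $\beta\in(0,1)$ with $\psi(\theta+\beta)<1$. By
Lemma~\ref{dual}, Lemma~\ref{sample} applies for small $\zeta$. The graph $G'$ is
tame with parameter $\lfloor k-(\theta+\beta)j\rfloor$. Therefore
$\psi\ge\alpha+\psi(1-(\theta+\beta)\alpha)>\psi$, a contradiction.
\end{proof}

\begin{lemma}\label{exist}
If $G$ is tame, $n-2k=\Omega(k)$, and $\Phi(G)\le k!$, then $G$ has a core.
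\end{lemma}
\begin{proof}
{\bf Case 1:} {\it $G$ is not robust.}
We must exclude outcome (i) of Lemma~\ref{barrier}. There the remaining graph is
a disjoint union of nonempty graphs $H_1$ and $H_2$, each having a perfect
matching and minimum degree at least $k-o(k)$. We may assume that $H_1$ has at
least $(1+\gamma)k$ vertices, for some fixed $\gamma\in(0,1)$. Lemma~\ref{crude}
gives $\Phi(H_1)\ge k^{(1+\gamma)k/2-o(k)}$, and Lemma~\ref{split} gives
$\Phi(H_2)\ge k^{k/2-o(k)}$. The product exceeds $k!$.

\smallskip
{\bf Case 2:} {\it $G$ is robust.}
Suppose $L(\lceil\zeta k\rceil)\le\theta<1$ along a subsequence, for some fixed
$\zeta$ and $\theta$. Apply Lemma~\ref{sample} with $\theta+\beta<1$ and with
$\alpha$ so small that $n-2j\ge2k$. Applying Lemma~\ref{crude} to $G'$ yields
$\Phi(G)\ge k^{k+(1-\theta-\beta)j-o(k)}>k!$. Hence
$\liminf L(\lceil\zeta k\rceil)\ge1$ for every fixed $\zeta$. Letting $\zeta$ tend
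to $0$ slowly, we obtain a core from Lemma~\ref{dual}.
\end{proof}

\begin{lemma}\label{flex}
Let $G$ be as in Lemma~\ref{exist}, and let $(S,U)$ be any core. Then $(S,U)$ or
$(U,S)$ is $\Omega(k)$-flexible. If every vertex outside $S\cup U$ has fewer
than $k/4$ neighbors in $U$, then $(S,U)$ is $\Omega(k)$-flexible.
\end{lemma}
\begin{proof}
Let $H=G-S-U$, and let $M$ be a perfect matching of $H$. By Lemma~\ref{near},
$\Phi(G)\ge k^{k-o(k)}\Phi(H)$, so $\Phi(H)=k^{o(k)}$. An {\it exit} is a vertex
of $H$ with at least $k/2$ neighbors in $S\cup U$. Assign each exit one type, so
that exits of {\it type $U$} have at least $k/4$ neighbors in $S$ and exits of
{\it type $S$} have at least $k/4$ neighbors in $U$.

\smallskip
{\bf Step 1:} {\it If $R\subseteq V(H)$ and $|R|\le k/10$, then $H-R$ has a
matching that misses at most $|R|$ of its vertices, all of them exits.}
By Lemma~\ref{split}, $H$ has a spanning $X,Y$-bigraph $B$ containing $M$ in
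which every non-exit has degree at least $k/5$. Every nonempty set $A$ of
non-exits in one part satisfies
\begin{equation}\label{surplus}
|N_B(A)|\ge|A|+k/10.
\end{equation}
Otherwise each vertex of $A$ has more than $k/10$ neighbors among the mates of
$A$ in $M$, and Hall's bound gives $\Phi(H)\ge k^{\Omega(k)}$. Thus Hall's
Condition holds in $B-R$ for the non-exits in each part. By the
Mendelsohn--Dulmage Theorem, one matching of $B-R$ covers all its non-exits.
Enlarge it along augmenting paths to a maximum matching of $B-R$. Comparison
with $M$ shows that this misses at most $|R|$ vertices.

\smallskip
{\bf Step 2:} {\it After possibly interchanging $S$ and $U$, there is a matching
$N^*$ of $H$ whose set $Z^*$ of missed vertices consists of $\Omega(k)$ exits of
type $U$.}
We have $|X|=|Y|=\Omega(k)$. By~\eqref{surplus}, either $X$ consists of exits or
it contains at least $k/10$ of them. Applying Step 1 to a set $R$ of $\Omega(k)$
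exits gives a matching of $H$ that misses $\Omega(k)$ vertices, all exits. Its
symmetric difference with $M$ contains $\Omega(k)$ disjoint paths joining exits.
Switching $M$ along any set of these paths uncovers exactly their ends.

Suppose that $\Omega(k)$ of the paths have ends of different types. Switch along
$\lfloor\eta k\rfloor$ of them, for a small fixed $\eta>0$, and add each end to
$S$ or $U$ according to its type. Lemma~\ref{near} then gives
$\Phi(G)\ge(m+\lfloor\eta k\rfloor)!\,\e^{-O(k)}>k!$, a contradiction. Hence
$\Omega(k)$ paths have all their ends of one type, which by symmetry is $U$.
Switch along these. If there are no exits of type $S$, then no interchange is
needed.

\smallskip
{\bf Step 3:} {\it $(S,U)$ is $\Omega(k)$-flexible.}
Let $F$ be a matching of $G-S$ whose edges meet $U$, with
$|F|\le\min\{k/20,|Z^*|/6\}$. Let $R=V(F)-U$, so $|R|\le|F|$. Let $N_1$ be the
matching of $H-R$ from Step 1, and let $Z_1$ be the set of vertices of $H-R$ that
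it misses. Greedily match the vertices of type $S$ in $Z_1$ into $U-V(F)$. With
$F$ and $N_1$, this forms a matching of $G-S$ that covers between $|F|$ and
$2|F|$ vertices of $U$. Outside $U$ it misses at most $|F|$ vertices, all exits
of type $U$. Since $n$ is even, it misses $m-2i$ vertices of $G-S$ for some $i$
with $0\le i\le|F|$.

Each vertex of $Z^*-R-Z_1$ is an end of a path component of the symmetric
difference of $N_1$ and $N^*$. At most $2|F|$ of these paths end in $R\cup Z_1$.
Hence at least $(|Z^*|-4|F|)/2\ge i$ of them have both ends in $Z^*$ and all
their vertices covered by $N_1$. Switching $N_1$ along $i$ such paths produces
the required matching $N$.
\end{proof}

\begin{theorem}\label{large}
There is no counterexample with $n-2k=\Omega(k)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{exist} and~\ref{flex}, a counterexample has an
$\Omega(k)$-flexible core $(S,U)$. Let $Q$ be the set of vertices outside $S$
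with at least $\eps k$ neighbors in $U$. Let $q=\min\{|Q|,\lfloor\eta k\rfloor\}$,
where $\eta>0$ is fixed and small. A fixed set of $q$ vertices of $Q$ can be
matched to other vertices of $U$ in at least $(\eps k/2)^q$ ways.
By~\eqref{extend}, $\Phi(G)\ge k^{k+q-o(k)}$. Hence $q=o(k)$, and so $q=|Q|$.

Let $F$ be one such matching of $Q$ into $U$, and let $N$ be its extension. Put
$S'=S\cup Q$ and $U'=U_N\cup(V(F)-Q)$. These sets differ from $S$ and $U$ in
$o(k)$ vertices, each of their vertices has $\Omega(k)$ neighbors on the opposite
side, and $N-F$ is a perfect matching of $G-S'-U'$. Thus $(S',U')$ is a core. No
vertex outside $S'$ has more than $2\eps k$ neighbors in $U'$, so by
Lemma~\ref{flex} this core is $\Omega(k)$-flexible. Its deficit is $o(k^2)$, and
Lemma~\ref{count} gives a contradiction.
\end{proof}

\section{Graphs with About $2k$ Vertices}\label{sec:dense}

Throughout this section, $G$ has a perfect matching, $\delta(G)\ge k$, and
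$n=2k+2t$ with $1\le t=o(k)$. For $y\colon V(G)\to\mathbb R$, give each edge $uv$
the weight $A_{uv}=\e^{y_u+y_v}/n$, and set $A_{uv}=0$ for all other pairs. Call
$y$ a {\it bounded scaling} if $A$ is a fractional perfect matching and
$\max_v|y_v|=O(1)$. Two vertices are {\it linked} if $\Omega(n^2)$ paths of length
$3$ join them.

\begin{lemma}\label{haf}
Suppose that $G$ has a bounded scaling, and that $V(G)$ has a partition into sets
$P$ and $S$ of size $(1/2+o(1))n$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] All pairs in different parts are linked, and $\omega(n)$ edges lie
within parts.
\item[(b)] All pairs in the same part are linked, and $\omega(n)$ edges join the
two parts.
\end{enumerate}
Then $\Phi(G)>k!$.
\end{lemma}
\begin{proof}
Let $m=n/2$. Let $W$ be the sum, over all perfect matchings, of the product of
their edge weights. We will prove
\begin{equation}\label{W}
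W=\omega(1/n)\cdot m!/m^m.
\end{equation}

\smallskip
{\bf Step 1:} {\it The estimate \eqref{W} suffices.}
Add at most $tn$ edges to $G$ to reach minimum degree $m$, and let $x$ be given by
Theorem~\ref{tools}(c). The numbers $a_{uv}=\e^{y_u+y_v}/n$ sum to $m+O(t)$ over
the edges of the new graph. Summing $-x_e\log x_e\le-x_e\log a_e+a_e-x_e$ gives
$m\log m\le m\log n-\sum_vy_v+O(t)$. All perfect matchings of $G$ have the same
weight, so
$$\Phi(G)=Wn^m\e^{-\sum_vy_v}\ge Wm^m\e^{-O(t)}
=\omega(1/n)\,(k+t)!\,\e^{-O(t)}>k!.$$

\smallskip
{\bf Step 2:} {\it Reduction to a random bipartition.}
For $\sigma\in\{\pm1\}^{V(G)}$ with sum $0$, let $X=\sigma^{-1}(1)$ and
$Y=\sigma^{-1}(-1)$, and let $B$ be the $X\times Y$ matrix with entries
$2A_{uv}$. Each perfect matching joins $X$ to $Y$ for exactly $2^m$ choices of
$\sigma$, so $W=2^{-n}\sum_\sigma\per B$.

Call an edge {\it special} if it lies within a part in (a), or joins the parts in
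(b). The total weight $\Lambda$ of the special edges tends to infinity and is at
most $m$. Fix an integer $s\equiv|P|\pmod2$ with $|s|\le\sqrt\Lambda$. Choose
$\sigma$ uniformly subject to having sum $s$ on $P$ and sum $-s$ on $S$. There are
$\Theta(2^n/n)$ such vectors, and there are $\omega(1)$ choices of $s$. Hence it
suffices to show that $\per B=\Omega(m!/m^m)$ with probability at least $1/2$.

Let $V_1=(P\cap X)\cup(S\cap Y)$ in (a), let $V_1=P$ in (b), and let
$V_2=V(G)-V_1$. In both cases, an edge between $X$ and $Y$ joins $V_1$ to $V_2$
exactly when it is special. Also, the sets $V_i\cap X$ and $V_i\cap Y$ have size
$(1/4+o(1))n$, and every vertex of one is linked to every vertex of the other.
Let $\rho=A\sigma$, write $\rho(V_1)=\sum_{u\in V_1}\rho_u$, and let
$Q=\sum_{uv\in E(G)}A_{uv}\sigma_u\sigma_v$. Note that $\sum_u\rho_u=0$.

\smallskip
{\bf Step 3:} {\it With probability at least $1/2$, all of the following hold.}
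\begin{enumerate}
\item[(1)] $|Q|=O(1)$, $\sum_u\rho_u^2=O(1)$, and $|\rho(V_1)|=O(\sqrt\Lambda)$.
\item[(2)] The entries of $B$ on special edges sum to at least $\Lambda/2$.
\item[(3)] $\max_u|\rho_u|=o(1)$.
\item[(4)] For $i\in\{1,2\}$, any $u\in V_i\cap X$ and $v\in V_i\cap Y$ are joined
by $\Omega(n^2)$ paths of length $3$ that alternate between $X$ and $Y$.
\end{enumerate}

Let $b_r$ be the expected product of $r$ distinct signs in $P$. Multiplying such
a product by $\sum_{v\in P}\sigma_v$ gives $sb_r=rb_{r-1}+(|P|-r)b_{r+1}$, so
$b_r=O(n^{-r/2})$ for $r\le4$. The same holds in $S$, and the two parts are
independent. Thus any $r\le4$ distinct signs have expected product
$O(n^{-r/2})$. By expansion and the Cauchy--Schwarz inequality, any fixed
coefficients satisfy
$$\EE\Big(\sum_vc_v\sigma_v\Big)^2=O\Big(\sum_vc_v^2\Big),\qquad
\EE\Big(\sum_{uv\in E(G)}c_{uv}\sigma_u\sigma_v\Big)^2
=O\Big(\sum_{uv\in E(G)}c_{uv}^2\Big).$$
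Since $\sum A_{uv}^2=O(1)$, both $Q^2$ and $\sum\rho_u^2$ have bounded
expectation. The sum in (2) is $\Lambda-\sum A_{uv}\sigma_u\sigma_v$, taken over
the special edges, and the subtracted term has bounded second moment.

In (a), let $\phi$ be $1$ on $P$ and $-1$ on $S$. Then
$\rho(V_1)=\frac12\sum_u\phi_u\sigma_u\rho_u=\sum\phi_uA_{uv}\sigma_u\sigma_v$,
where the last sum is over the special edges. This has bounded second moment. In
(b), $\rho(V_1)=s+\sum_vc_v\sigma_v$, where $|c_v|$ is the weight of the special
edges at $v$. Here $\sum c_v^2\le\sum|c_v|=2\Lambda$. Markov's inequality now
gives (1) and (2) with probability at least $3/4$.

If the signs were independent and uniform, then $|\rho_u|>n^{-1/4}$ would have
probability $\e^{-\Omega(\sqrt n)}$, by Hoeffding's inequality. For linked $u$ and
$v$, the number of paths $u,a,b,v$ with $a\in Y$ and $b\in X$ would have mean
$\Omega(n^2)$, and each sign affects it by at most $2n$. By the bounded
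differences inequality, it would fall below half its mean with probability
$\e^{-\Omega(n)}$. Our conditioning multiplies probabilities by at most $O(n)$, so
(3) and (4) hold with probability $1-o(1)$.

\smallskip
{\bf Step 4:} {\it Conditions (1)--(4) imply $\per B=\Omega(m!/m^m)$.}
For $\xi\colon V(G)\to\mathbb R$, let $B^\xi$ be the matrix with entries
$B_{uv}\e^{\xi_u-\xi_v}$, and let
$$\Psi(\xi)=\sum_{u\in X,\,v\in Y}B^\xi_{uv}-m-\sum_u\sigma_u\xi_u.$$
It suffices to prove $\inf\Psi\ge-O(1)$. Indeed, a smooth function bounded below
has points where its gradient is arbitrarily small. At such points all line sums
of $B^\xi$ are arbitrarily close to $1$. Since
$\per B=\e^{-\sum\sigma_u\xi_u}\per B^\xi$, Theorem~\ref{tools}(a) and continuity
give $\per B\ge\e^{\inf\Psi}m!/m^m$.

Let $g(z)=\min\{z^2,|z|\}$. We have $\e^z\ge1+z+g(z)/3$ and
$g(z_1+\cdots+z_r)\le r^2\sum_ig(z_i)$. The line sum of $B$ at $u$ is
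$1-\sigma_u\rho_u$, and its total sum is $m-Q$. Therefore
\begin{equation}\label{Psi}
\Psi(\xi)\ge-Q-\sum_u\rho_u\xi_u+\cE/3,\qquad\text{where}\quad
\cE=\sum_{u\in X,\,v\in Y}B_{uv}\,g(\xi_u-\xi_v).
\end{equation}

For each path in (4), bound $g(\xi_u-\xi_v)$ by nine times the sum of the
corresponding terms on its edges. An edge lies on at most $3n^2$ paths of length
$3$, and the nonzero entries of $B$ are $\Omega(1/n)$. Hence the sum of
$g(\xi_u-\xi_v)$ over $u\in V_i\cap X$ and $v\in V_i\cap Y$ is $O(n\cE)$. Averaging
over an intermediate vertex extends this bound to all pairs in $V_i$. So there is
a number $c_i$ with $\sum_{u\in V_i}g(z_u)=O(\cE)$, where $z_u=\xi_u-c_i$.

A special edge $uv$ between $X$ and $Y$ satisfies
$g(c_1-c_2)\le9[g(z_u)+g(\xi_u-\xi_v)+g(z_v)]$. Multiply by $B_{uv}$ and sum. By
(2), and since line sums of $B$ are at most $2$, we obtain
$\Lambda g(c_1-c_2)=O(\cE)$. Thus for some fixed $\kappa>0$, \eqref{Psi} yields
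$$\Psi(\xi)\ge-Q+\sum_u\big[\kappa g(z_u)-\rho_uz_u\big]
+\big[\kappa\Lambda g(c_1-c_2)-\rho(V_1)(c_1-c_2)\big].$$
If $|a|\le\lambda$, then $\lambda g(z)-az\ge-a^2/\lambda$ for all $z$. This applies
to every bracket, by (1), (3), and $\Lambda\to\infty$. Hence
$\Psi(\xi)\ge-Q-\sum_u\rho_u^2/\kappa-\rho(V_1)^2/(\kappa\Lambda)\ge-O(1)$.
\end{proof}

\begin{lemma}\label{scale}
Either $G$ has a bounded scaling, or there is $y$ with $\tau=\max_vy_v\to\infty$
such that the weights at every vertex sum to $1+O(n^{-2})$. In the latter case,
for each small fixed $\eta>0$, the set
$T_\eta=\{v\colon\e^{y_v-\tau}\ge\eta^2\}$ has at least $(1/2-3\eta)n$ vertices
and spans $o(n^2)$ edges.
\end{lemma}
\begin{proof}
The function $\sum_{uv\in E(G)}A_{uv}-\sum_vy_v$ of $y$ is bounded below, as we see
by grouping its terms along a perfect matching. Its partial derivatives are the
vertex sums minus $1$. For each $G$, take points at which the gradient tends to
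$0$. Either they accumulate at a point $y$ where all vertex sums equal $1$, or
they include a point $y$ with $\max|y_v|\ge n$ and all vertex sums within $n^{-2}$
of $1$. The sum at $v$ is at most $\e^{y_v+\tau}$, so $y_v\ge-\tau-1$. Hence $y$ is
a bounded scaling if $\tau=O(1)$.

Suppose $\tau\to\infty$. A vertex attaining the maximum has at least $k-\eta n$
neighbors $v$ with $\e^{y_v+\tau}\le2/\eta$. Each such $v$ sends weight at most
$2\eta$ to vertices outside $T_\eta$, and hence at least $1-3\eta$ to $T_\eta$. It
follows that $(1+o(1))|T_\eta|\ge(1-3\eta)(k-\eta n)$, which gives the bound on
$|T_\eta|$. Edges inside $T_\eta$ have weight $\omega(1/n)$, and the total weight
is at most $n$.
\end{proof}

\begin{theorem}\label{small}
There is no counterexample with $n-2k=o(k)$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample. For a vertex set $Z$, let $e(Z)$ be the number of
edges inside $Z$.

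\smallskip
{\bf Case 1:} {\it Some set of at least $(1/2-o(1))n$ vertices spans $o(n^2)$
edges.}
This case does not use edge-connectivity. We may therefore fix a perfect matching
$M$ and delete edges until every edge outside $M$ has an end of degree exactly
$k$.

At least $(1/4-o(1))n^2$ edges leave the given set. So it and its complement have
size $(1/2+o(1))n$, and only $o(n^2)$ pairs across this partition are
nonadjacent. After relocating $o(n)$ vertices, every vertex has $\Omega(k)$
neighbors across. While the sides are unequal and a vertex of the larger side has
more than $2\eps k$ neighbors on its own side, move that vertex across. This takes
$o(n)$ moves and preserves the properties just stated. We end with sides $P$ and
$S$ of sizes $k+t+b$ and $k+t-b$, where $0\le b=o(k)$. If $b\ge1$, then
$\Delta(G[P])\le2\eps k$.

We claim that
\begin{equation}\label{eP}
e(P)\ge bk/20.
\end{equation}
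Assume $b\ge1$. Let $N_0$ consist of $b$ edges of $M$ inside $P$, and let
$U=P-V(N_0)$. Then $(S,U)$ is a core. It is $b$-flexible: each edge of $F$ meets at
most one edge of $N_0$, so we can add $b-|F|$ edges of $N_0$ to $F$, and every
vertex of $P$ has at least $k/4$ neighbors in $S$. By Lemma~\ref{count}, its
deficit satisfies $10D/k>b$. Since $D\le2e(P)$, this proves~\eqref{eP}.

Let $\mu$ be the number of nonadjacent pairs in $P\times S$. Let $\mu(u)$ be the
number containing $u$, and let $d'(u)$ be the number of neighbors of $u$ on its own
side. The degree of $u$ is $k+t-b-\mu(u)+d'(u)$ for $u\in P$, and it is
$k+t+b-\mu(u)+d'(u)$ for $u\in S$. Summing the degree condition over each side
gives
$$\mu\le2e(P)+tn,\qquad\mu\le2e(S)+(t+b)n.$$
Counting the edges outside $M$ at their ends of degree $k$ gives
$$e(P)\le\mu+(b+1)n,\qquad e(S)\le\mu+n.$$

\smallskip
{\bf Case 1a:} {\it $e(P)=O(tn)$.}
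Now $\mu=O(tn)$, and $b=O(t)$ by~\eqref{eP}. When we choose $b$ disjoint edges in
$P$ greedily, each step has at least $e(P)-4\eps kb\ge bk/25$ options. So $G[P]$
has at least $(k/25)^b$ matchings of size $b$. Extending each by
Lemma~\ref{near} yields
$$\Phi(G)\ge(k/25)^b\,(k+t-b)!\,\e^{-O(t)}\ge k!\,k^t\e^{-O(t)}>k!.$$

\smallskip
{\bf Case 1b:} {\it $e(P)=\omega(tn)$.}
The four inequalities above give
\begin{equation}\label{compare}
e(S)=O(e(P)),\qquad e(P)=O(e(S)+bn).
\end{equation}
Condition (a) of Lemma~\ref{haf} holds, so $G$ has no bounded scaling. Take $y$
and $\tau$ from Lemma~\ref{scale}, and let $w(Z)$ be the total weight of the edges
inside $Z$. Comparing vertex sums on the two sides gives
\begin{equation}\label{balance}
w(P)=w(S)+b+o(1).
\end{equation}

Fix a small $\eta$. Since $T_\eta$ spans $o(n^2)$ edges, all but $o(n)$ of its
vertices lie on one side. Call this side $V^+$ and the other $V^-$. As $T_\eta$
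omits at most $3\eta n+o(n)$ vertices of $V^+$, every $v\in V^-$ has $\Omega(n)$
neighbors in $T_\eta$. This forces $y_v\le-\tau+O(1)$, so
\begin{equation}\label{minus}
w(V^-)=o(e(V^-)/n).
\end{equation}
Let $\Delta'=2\eps k$ if $V^+=P$ and $b\ge1$, and let $\Delta'=n$ otherwise. Thus
$\Delta(G[V^+])\le\Delta'$. We claim that
\begin{equation}\label{plus}
w(V^+)\ge e(V^+)/(8\Delta').
\end{equation}
Call $u\in V^+$ {\it heavy} if its edges inside $V^+$ have total weight at least
$1/2$. If there are at least $e(V^+)/(2\Delta')$ heavy vertices,
then~\eqref{plus} holds. Otherwise, at least half the edges inside $V^+$ have no
heavy end. A vertex $u\in V^+$ that is not heavy sends weight at least $1/3$ to
$V^-$, so $y_u\ge\tau-O(1)$. Those edges therefore have weight $\omega(1/n)$ each,
and again~\eqref{plus} holds.

Now combine \eqref{balance}--\eqref{plus}. If $V^+=S$, then
$b+e(S)/(8n)=o(e(P)/n)$, contrary to~\eqref{compare}. If $V^+=P$, then
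by~\eqref{compare} we have $e(P)/(8\Delta')\le b+o(e(P)/n)$. This is impossible
when $b=0$. When $b\ge1$, the left side exceeds $62e(P)/k$, while
$b\le20e(P)/k$ by~\eqref{eP}. This completes Case 1.

\smallskip
{\bf Case 2:} {\it For some fixed $\eta>0$, every set of at least $(1/2-\eta)n$
vertices spans $\Omega(n^2)$ edges.}
By Lemma~\ref{scale}, $G$ has a bounded scaling. If all pairs are linked, then
any bisection satisfies Lemma~\ref{haf}(a). So we may assume that some $u$ and $v$
are joined by only $o(n^2)$ paths of length $3$. Then $o(n^2)$ edges join $N_G(u)$
to $N_G(v)$. Let $I=N_G(u)\cap N_G(v)$. If $|I|=\Omega(n)$, then some vertex of $I$
has $o(n)$ neighbors in $N_G(u)\cup N_G(v)$, so this union has size at most
$(1/2+o(1))n$. That gives $|I|\ge(1/2-o(1))n$ and $e(I)=o(n^2)$, a contradiction.
Hence $|I|=o(n)$.

We thus obtain a partition into sets $P$ and $S$ of size $(1/2+o(1))n$ with
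$o(n^2)$ edges between them. By the degree condition, each part contains only
$o(n^2)$ nonadjacent pairs. After relocating $o(n)$ vertices, every vertex has
$\Omega(n)$ neighbors in its own part, so all pairs in the same part are linked.
By Lemma~\ref{haf}(b), we may assume that the number $\lambda$ of edges joining the
parts is $O(n)$.

Each part now has a vertex with $O(1)$ neighbors in the other, so both sizes lie
between $k-O(1)$ and $k+O(t)$. Consequently the parts contain only $O(tn)$
nonadjacent pairs. We have $\Phi(K_p)\ge(p/\e)^{p/2}$ for even $p$. By convexity
and Stirling's formula, two cliques of even order with $2r$ vertices in total have
at least $(r/\e)^r=\Omega(r!/\sqrt r)$ perfect matchings. If $|P|$ is even, then
Lemma~\ref{near} gives
$$\Phi(G)\ge\e^{-O(t)}(k+t)!/\sqrt k>k!.$$
If $|P|$ is odd, then we first choose one edge joining the parts, and obtain
$$\Phi(G)\ge\lambda\,\e^{-O(t)}(k+t-1)!/\sqrt k.$$
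Since $G$ has a perfect matching, $\lambda\ge1$, so this exceeds $k!$ when $t\ge2$.
When $t=1$, the edge-connectivity hypothesis gives $\lambda=\omega(\sqrt k)$, and
again $\Phi(G)>k!$.
\end{proof}

Theorems~\ref{large} and~\ref{small} together prove Theorem~\ref{deg}, and with it
Theorem~\ref{conn}. Besides the problem of listing the exceptions to
Theorem~\ref{conn}, they leave open whether a fixed amount of connectivity can
replace the bound on the maximum degree.

\begin{question}
Is there a constant $\kappa$ such that, for large $k$, every $\kappa$-connected
graph with a perfect matching, minimum degree $k$, and at least $2k+4$ vertices has
at least $k!$ perfect matchings?
\end{question}

\end{document}
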